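\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\ev{\mathrm{ev}}
\def\fin{\mathrm{f}}
\def\Loc{\mathsf{Loc}}
\def\Str{\mathsf{Str}}
\def\AA{\mathfrak{A}}
\def\BB{\mathfrak{B}}
\def\U{\mathrm{U}_{\pi}}
\def\Up{\mathrm{U}_{\pi'}}
\def\sk{\vspace{2mm}}

\title{Reconstruction of categories fibered in groupoids\\ from gauge invariant observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

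\begin{document}
\maketitle

\begin{abstract}
\noindent A quantum field theory on spacetimes with extra structures, such as spin structures or bundles with connections, has a theory of gauge invariant observables given by a right Kan extension. We prove that in dimension $m\geq 3$ these observables determine the structures. For theories with compact gauge groups that satisfy Haag duality and a split property, we recover the whole category fibered in groupoids and the charged fields over all connected spacetimes with non-compact Cauchy surfaces. If the structures form a stack, we recover it over all spacetimes. This answers a question of Benini and Schenkel and extends the uniqueness part of the Doplicher--Roberts theorem from gauge groups to gauge groupoids. The proof is algebraic and needs no reference state. The result applies to charged Klein--Gordon and Dirac fields, and it fails for $m=2$.
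\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Many locally covariant quantum field theories \cite{BFV} require more than a spacetime for their definition. Dirac fields need a spin structure and charged fields need a bundle with connection. Benini and Schenkel \cite{BS} described such backgrounds by a category fibered in groupoids $\pi:\Str\to\Loc$ over the category of spacetimes, and the fields by a functor $\AA$ from $\Str$ to algebras. The right Kan extension $\U\AA$ of $\AA$ along $\pi$ is a functor on $\Loc$. It assigns to a spacetime $M$ the algebra of all gauge invariant combinations of backgrounds and quantum fields on $M$. They asked which part of the groupoids $\pi^{-1}(M)$ can be reconstructed from $\U\AA$, in the spirit of Doplicher, Haag and Roberts \cite[Section 1 and Remark 3.6]{BS}. They expected that an answer would require functional analysis and a theory of states, and they proposed two special cases as first steps: a groupoid that does not depend on $M$, and an $M$-dependent group.
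\sk

For a single global gauge group the answer is classical. Doplicher and Roberts \cite{DR}, building on \cite{DHR}, recover the group and the charged fields from a net of von Neumann algebras in its vacuum representation. The role of completeness of the field net is analyzed in \cite{CDR}. Versions for curved spacetimes appear in \cite{GLRV,Vasselli}, the dependence of the gauge group on the spacetime is studied in \cite{BR}, and global gauge groups of locally covariant theories are the subject of \cite{Fewster}. These results do not apply to $\U\AA$. There is no reference state, and isotony fails. Moreover, the automorphism group of a background usually grows when the background is restricted to a smaller region, so the observables on a fixed background may even violate the time-slice axiom. Finally, the object to be recovered is much larger than a group. It comprises all backgrounds, all gauge transformations between them and their pullbacks along all embeddings.
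\sk

In this paper we show that all of this can be recovered. We call a theory {\em complete} if its gauge groups are compact Lie groups whose charges can be created in every region, and if it satisfies additivity, Haag duality and a split property (Definition \ref{def:complete}). Let $m\geq 3$ and let $\Loc_\circ$ be the category of connected spacetimes with non-compact Cauchy surfaces. Our main result, Theorem \ref{theo:main}, states that for two complete theories every isomorphism
\begin{equation}
\U\AA\;\cong\;\Up\AA'
\end{equation}
over $\Loc_\circ$ comes from an essentially unique equivalence $\Str\simeq\Str'$ over $\Loc_\circ$, together with a natural isomorphism between the algebras of fields that transform in finite multiplets. Nothing is assumed about how the groupoids vary with $M$, so both special cases above are included. If the backgrounds form stacks, the equivalence extends to all spacetimes. For example, the gauge invariant observables of a charged scalar field determine the structure group $G$ and the stack of principal $G$-bundles with connection. Those of the Dirac field determine the stack of spin structures.
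\sk

The theorem also bears on a second question in \cite{BS}. The homotopy right Kan extension has higher cohomologies, which were expected to contain information about gauge transformations that is missing from $\U\AA$ \cite[Remark 5.4]{BS}. For complete theories whose fields all lie in finite multiplets, we find that the {\em functor} $\U\AA$ determines the homotopy right Kan extension over $\Loc_\circ$ up to weak equivalence (Corollary \ref{cor:ho}).
\sk

The main tool is an extension theorem for homomorphisms from observables to fields (Theorem \ref{theo:extension}). Let $x$ be a multiplet of $d$ fields and $y$ a conjugate multiplet localized elsewhere. Their contraction $x\cdot y$ is an observable. Any $(d+1)\times(d+1)$ determinant of such observables vanishes, while suitable $d\times d$ determinants do not. Both facts are visible inside the observable algebra. Cramer's rule then splits $x\cdot y$ into its two charged halves in every other complete theory with the same observables. The ambiguity of this splitting is a fiber functor, hence a torsor under the complexified gauge group. Bilocal observables and antisymmetrization are basic tools of \cite{DHR}, and recovering vectors from their invariants is reminiscent of pseudocharacters \cite{Lafforgue}. That automorphisms fixing the observables are gauge transformations goes back, for asymptotically Abelian $C^*$-algebras, to \cite{AHKT}.
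\sk

Ours is a theorem about recovering a theory from its Kan extension. We do not characterize which functors on $\Loc$ are Kan extensions of complete theories. The axioms are model-independent, but we verify them for $m\geq 3$ only for free fields on arbitrary backgrounds.
\sk

Section \ref{sec:setup} fixes the framework and defines complete theories. Section \ref{sec:extension} proves the extension theorem and Section \ref{sec:reconstruction} deduces the reconstruction theorem. Section \ref{sec:examples} verifies completeness for free fields. It also shows that Haag duality and the bound $m\geq 3$ cannot be dropped.

\section{\label{sec:setup}Setup}
The objects of $\Loc$ are the $m$-dimensional oriented and time-oriented globally hyperbolic Lorentzian manifolds, not necessarily connected. Its morphisms are the isometric embeddings that preserve both orientations and have open and causally convex image. Unless stated otherwise, $m\geq 3$. A {\em region} of $M$ is a causally convex open subset. Cauchy surfaces are always smooth and spacelike.

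We use the following standard facts, see \cite[Appendix A.5]{BGP}. For an open subset $O$ of a Cauchy surface $\Sigma$, the Cauchy development $D(O)$ is a region with Cauchy surface $O$. The developments of disjoint open sets are causally disjoint, and their union is the development of the union. For compact $K\subseteq\Sigma$ we have $M\setminus J(K)=D(\Sigma\setminus K)$. For compact $K\subseteq M$, the set $J(K)\cap\Sigma$ is compact. We also need that every compact, spacelike and acausal hypersurface with boundary is contained in a Cauchy surface \cite[Theorem 1.1]{BernalSanchez}.

Let $\Loc_\circ\subseteq\Loc$ be the full subcategory of connected spacetimes with non-compact Cauchy surfaces. Every non-empty connected region of $M\in\Loc_\circ$ lies in $\Loc_\circ$. Indeed, a compact Cauchy surface of the region would project injectively along a timelike vector field into a Cauchy surface of $M$, contradicting invariance of domain.
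\sk

Let $\pi:\Str\to\Loc$ be a category fibered in groupoids with essentially small fibers, and let $\Str_\circ$ be its part over $\Loc_\circ$. Every $\Str$-morphism is cartesian \cite{Vistoli}. For an object $S$ over $M$ we write $S|_U$ for a pullback to a region $U$. The {\em gauge group} $G_S$ is the automorphism group of $S$ in $\pi^{-1}(M)$. Restriction defines homomorphisms $G_S\to G_{S|_U}$.

Algebras are complex, associative, unital and $\bbZ_2$-graded. Homomorphisms preserve units and gradings, and $[\,\cdot\,,\,\cdot\,]$ denotes the graded commutator. Purely bosonic theories have the trivial grading.

\begin{defi}[{\cite[Definition 2.1]{BS}}]
A {\em quantum field theory} on $\pi$ is a functor $\AA$ from $\Str$ to non-zero $*$-algebras with the following properties. Each $\AA(g)$ is injective (isotony). It is bijective if the image of $\pi(g)$ contains a Cauchy surface (time-slice). The images of $\AA(g_1)$ and $\AA(g_2)$ graded commute if $\pi(g_1)$ and $\pi(g_2)$ have causally disjoint images (causality).
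\end{defi}

We regard $\AA(S|_U)$ as a $G_S$-invariant subalgebra of $\AA(S)$ and put $\AA(S|_\emptyset)=\bbC 1$. Let $\BB(S):=\AA(S)^{G_S}$ be the fixed-point algebra. Let $\AA^\fin(S)$ be the sum of all finite-dimensional $G_S$-invariant subspaces of $\AA(S)$. Both $\BB$ and $\AA^\fin$ are subfunctors of $\AA$. By \cite[Theorem 3.4 and Corollary 3.5]{BS}, the right Kan extension of $\AA$ along $\pi$ is
\begin{equation}\label{eqn:Kan}
\U\AA(M)=\lim \AA|_{\pi^{-1}(M)}\;\cong\prod_{[S]\in\pi_0(\pi^{-1}(M))}\BB(S)~.
\end{equation}
The projections $\epsilon_S:\U\AA(M)\to\BB(S)$ are surjective and natural. In particular, for a region $\iota:U\to M$,
\begin{equation}\label{eqn:epsnat}
\epsilon_S\circ\U\AA(\iota)=\epsilon_{S|_U}~.
\end{equation}

\begin{defi}\label{def:split}
A {\em net} on a manifold $\Sigma$ is an algebra $F$ with graded subalgebras $F(O)$, indexed by the relatively compact open sets $O\subseteq\Sigma$. We require that $F(O)$ increases with $O$, that $F=\bigcup_O F(O)$, and that $[F(O),F(O')]=0$ for disjoint $O$ and $O'$. The net is {\em split} if there are graded spaces $F(O)_*$ of linear functionals on $F(O)$, stable under restriction to smaller sets, with the following properties.
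\begin{itemize}
\item[(a)] For mutually disjoint $O_1,\dots,O_n$ and $\kappa_i\in F(O_i)_*$, there is a unique element $\kappa_1\otimes\cdots\otimes\kappa_n$ of $F(O_1\cup\dots\cup O_n)_*$ with value $\prod_i\kappa_i(a_i)$ on every product $a_1\cdots a_n$ with $a_i\in F(O_i)$. These functionals separate the points of $F(O_1\cup\dots\cup O_n)$. (The case $n=1$ is included.)
\item[(b)] For disjoint $O,O'$, $c\in F(O\cup O')$ and $\lambda\in F(O')_*$, there is an element $c_\lambda\in F(O)$, the {\em slice} of $c$, such that $\kappa(c_\lambda)=(\kappa\otimes\lambda)(c)$ for all $\kappa\in F(O)_*$.
\end{itemize}
\end{defi}

By (a), multiplication $F(O_1)\otimes\cdots\otimes F(O_n)\to F$ is injective for mutually disjoint $O_i$. We refer to this as {\em independence}. Any net in which $F(O\cup O')$ is the algebraic tensor product of $F(O)$ and $F(O')$ is split, with $F(O)_*$ the full dual. The definition also allows for spatial tensor products of von Neumann algebras, with normal functionals.

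\begin{defi}\label{def:complete}
A quantum field theory $\AA$ is {\em complete} if the following holds for every $S$ over every $M\in\Loc_\circ$ and every Cauchy surface $\Sigma$ of $M$.
\begin{itemize}
\item {\em Charges:} $G_S$ is a compact Lie group that acts continuously on every finite-dimensional invariant subspace of $\AA(S)$. A central element of $G_S$ acts as the grading automorphism. Every irreducible representation of $G_S$ occurs in $\AA(S|_U)$, for every non-empty region $U$.
\item {\em Additivity:} $\AA(S)$ is the union of the $\AA(S|_U)$ over relatively compact regions $U$.
\item {\em Haag duality:} Let $K\subseteq\Sigma$ be compact, possibly empty, and let $a\in\AA(S)$. Suppose that every point of $M\setminus J(K)$ lies in a region $U$ with $[a,\AA^\fin(S|_U)]=0$. Then $a\in\AA(S|_{D(O)})$ for every open $O\subseteq\Sigma$ containing $K$.
\item {\em Split property:} The net $O\mapsto\AA(S|_{D(O)})$ on $\Sigma$ is split.
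\end{itemize}
\end{defi}

The algebras in the last item exhaust $\AA(S)$ by additivity, because $U\subseteq D(O)$ whenever $J(\overline U)\cap\Sigma\subseteq O$. We take the word ``complete'' from Casini and Mag\'an \cite{CM}, who use it for Haag duality for regions of arbitrary topology. Note that duality is imposed on the fields $\AA$ and not on the observables $\BB$.

\section{\label{sec:extension}Extension theorem}
In this section $\Sigma$ is a connected non-compact manifold of dimension at least $2$. A compact subset $K\subseteq\Sigma$ is {\em full} if no component of $\Sigma\setminus K$ is relatively compact. We write $K^\circ$ for its interior. The empty set is full. Every compact set lies in the interior of a full one: take a compact neighborhood with smooth boundary and add the relatively compact components of its complement. The union of a full set with a disjoint closed coordinate ball is full, because removing such a ball does not disconnect a manifold of dimension at least $2$. This is the only place where the dimension enters.
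\sk

Let $A$ and $F$ be split nets on $\Sigma$. Let $G$ be a compact Lie group that acts on $A$ by automorphisms preserving each $A(O)$. As in Definition \ref{def:complete}, we assume that the action is continuous on finite-dimensional invariant subspaces, that a central element $z\in G$ implements the grading, and that every irreducible representation occurs in $A(O)$ for all $O\neq\emptyset$. The complexification $G_\bbC$ is a reductive algebraic group with the same finite-dimensional representations as $G$ \cite[Section III.8]{BtD}. It acts faithfully by automorphisms on the sum $A^\fin$ of all finite-dimensional invariant subspaces.

A homomorphism from a subalgebra of $A$ to $F$ is {\em local} if it maps the elements of $A(K^\circ)$ in its domain into $F(O)$, whenever $K$ is full and $O\supseteq K$.

\begin{theo}\label{theo:extension}
Let $\theta:A^G\to F$ be an injective local homomorphism. Then $\theta$ extends to a local homomorphism $\varphi:A^\fin\to F$. The group $G_\bbC$ acts freely and transitively on the set of such extensions by precomposition.
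\end{theo}

Note that no group acts on $F$. The proof takes the rest of this section.

\subsection{Probes and frames}
Representations $V$ of $G$ will be finite-dimensional and homogeneous, i.e.\ $z$ acts as a sign $(-1)^{|V|}$. Nothing is lost, since every representation is canonically a sum of two homogeneous ones. A {\em multiplet} of type $V$ is an element $x\in(A\otimes V)^G$. Its components have parity $|V|$. Multiplets of types $V$ and $W$ have a product of type $V\otimes W$, defined by $(a\otimes v)(a'\otimes w)=aa'\otimes v\otimes w$. For $x$ of type $V$ and $y$ of type $V^*$, we write $x\cdot y:=\ev(xy)\in A^G$ for the contraction. We let linear maps act on the relevant tensor factor without writing identities.

Fix a locally finite sequence of mutually disjoint relatively compact open sets $O_1,O_2,\dots$ and closed coordinate balls $K_i\subseteq O_i$. For a finite set $I$ of indices, let $K_I$ and $O_I$ be the corresponding unions. Each $K_I$ is full.

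A {\em probe} of type $V$ is a triple $p=(I,x,\kappa)$ with $x\in(A(K_I^\circ)\otimes V)^G$ and $\kappa\in F(O_I)_*$ homogeneous. It is {\em regular} if $|\kappa|=|V|$. Probes are {\em disjoint} if their index sets are, and $p$ lies {\em beyond $n$} if all indices in $I$ exceed $n$. For mutually disjoint probes $p_1,\dots,p_r$ and an invariant linear form $t$ on $V_1\otimes\cdots\otimes V_r$, locality of $\theta$ allows us to define the number
\begin{equation}
\langle p_1,\dots,p_r\rangle_t:=(\kappa_1\otimes\cdots\otimes\kappa_r)\,\theta\big(t(x_1\cdots x_r)\big)~.
\end{equation}
The following rules follow from multiplicativity of $\theta$, graded commutativity and the uniqueness in Definition \ref{def:split}(a).
\begin{itemize}
\item[(R1)] $\langle p_1,\dots,p_r,p'_1,\dots,p'_s\rangle_{t\otimes t'}=\langle p_1,\dots,p_r\rangle_t\,\langle p'_1,\dots,p'_s\rangle_{t'}$.
\item[(R2)] Exchanging $p_i$ with $p_{i+1}$, together with the corresponding arguments of $t$, multiplies the bracket by $(-1)^{|V_i||V_{i+1}|+|\kappa_i||\kappa_{i+1}|}$. This sign is $+1$ if both probes are regular. It is $-1$ if both are irregular and $|V_i|=|V_{i+1}|$.
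\item[(R3)] The bracket is unchanged if two neighbors $p,p'$ are replaced by their product $pp':=(I\cup I',xx',\kappa\otimes\kappa')$.
\end{itemize}
We will also allow the first entry to be a {\em generalized probe} $(x,\kappa)$. Here $x\in(A(K^\circ)\otimes V)^G$ for an arbitrary full set $K$, and $\kappa\in F(O)_*$ is homogeneous for some $O\supseteq K$. It is disjoint from $(I,x',\kappa')$ if $O\cap O_I=\emptyset$. Since $K\cup K_I$ is then full, the bracket is defined and the rules still hold.
\sk

Fix $V$ of dimension $d$. The letters $p$ and $q$ will denote probes of type $V$ and $V^*$, and we put $\langle p,q\rangle:=\langle p,q\rangle_\ev$. Since $\theta(x\cdot y)$ is even, $\langle p,q\rangle=0$ if exactly one of the two probes is regular. Let $t_r$ be the form $t_r(v_1,w_1,\dots,v_r,w_r)=\det(w_b(v_a))$ on $(V\otimes V^*)^{\otimes r}$. By (R1) and (R2),
\begin{equation}\label{eqn:det}
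\langle p_1,q_1,\dots,p_r,q_r\rangle_{t_r}=\sum_{\sigma}\pm\prod_{a=1}^r\langle p_a,q_{\sigma(a)}\rangle~,
\end{equation}
where the sum is over all permutations. The signs depend only on $\sigma$ and on which probes are regular. The sum is the determinant of $(\langle p_a,q_b\rangle)$ if all probes are regular, and the permanent if all are irregular. It vanishes for $r=d+1$, because $t_{d+1}=0$.

A {\em frame} for $V$ is a family $(p_a,q_a)_{a=1}^d$ of mutually disjoint probes for which \eqref{eqn:det} is non-zero. It is regular if all its probes are.

\begin{lem}\label{lem:frames}
\begin{itemize}
\item[(i)] There are regular frames beyond every $n$.
\item[(ii)] Let $p$, possibly generalized, and $q$ be disjoint. If one of them is irregular, then $\langle p,q\rangle=0$.
\item[(iii)] Let $(p_a,q_a)$ be a regular frame disjoint from such $p$ and $q$, and put $T_{ba}:=\langle p_b,q_a\rangle$. Then
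\begin{equation}\label{eqn:Cramer}
\langle p,q\rangle=\sum_{a,b}\langle p,q_a\rangle\,(T^{-1})_{ab}\,\langle p_b,q\rangle~.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
We first construct frames, regular or not. Choose a basis $e_a$ of $V$ adapted to a decomposition into irreducibles, with dual basis $e^a$. Choose $2d$ distinct balls $K_i$ with $i>n$. Every irreducible representation occurs in each $A(K_i^\circ)$. Hence there are multiplets $x_a$ and $y_a$, one in each ball, and linear forms $\ell_a$ and $\ell'_a$ on $A$ with $\ell_a(x_a)=e_a$ and $\ell'_a(y_a)=e^a$. By independence, the tensor product of these linear forms is defined on $\Delta:=t_d(x_1y_1\cdots x_dy_d)$, and its value there is $1$. So $\Delta\neq0$ and $\theta(\Delta)\neq 0$. By Definition \ref{def:split}(a), some product of homogeneous functionals is non-zero on $\theta(\Delta)$. This gives a frame beyond $n$.

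Now let $p$ and $q$ be disjoint from each other and from a frame. Apply \eqref{eqn:det} with $r=d+1$ to $(p,q,p_1,q_1,\dots,p_d,q_d)$. The terms that pair $p$ with $q$ add up to $\langle p,q\rangle$ times the non-zero bracket of the frame. Therefore
\begin{equation}\label{eqn:preCramer}
\langle p,q\rangle=\sum_{a,b}\langle p,q_a\rangle\,C_{ab}\,\langle p_b,q\rangle~,
\end{equation}
where $C$ depends only on the frame and on whether $p$ and $q$ are regular. If all probes involved are regular, this is the Schur complement formula and $C=T^{-1}$.

To prove (i), fix one frame. For irregular $p$ and $q$, formula \eqref{eqn:preCramer} reads $\langle p,q\rangle=u(p)\cdot w(q)$, with vectors $u(p),w(q)\in\bbC^d$. The span of the $u(p)$ over all irregular $p$ beyond $n$ decreases with $n$. So it equals a fixed subspace $L$ for all $n\geq n_0$. We may assume that the same holds for the $w(q)$, with a subspace $L'$. We can then choose $d+1$ finite families of irregular $p$, each spanning $L$, and $d+1$ finite families of irregular $q$, each spanning $L'$, such that probes from different families are disjoint. The permanent of $(u_a\cdot w_b)_{a,b=1}^{d+1}$ is multilinear in the $u_a$ and $w_b$. By \eqref{eqn:det}, it vanishes when its arguments are drawn from these families. Hence it vanishes on $L^{d+1}\times (L')^{d+1}$. Taking all $u_a=u$ and all $w_b=w$ gives $(d+1)!\,(u\cdot w)^{d+1}=0$.

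Thus an irregular probe beyond $n_0$ pairs to zero with every disjoint probe beyond $n_0$. By \eqref{eqn:det}, it cannot belong to a frame beyond $n_0$. This proves (i). Applying \eqref{eqn:preCramer} with a regular frame gives (ii), and then (iii).
\end{proof}

\subsection{The fiber functor}
From now on, probes and frames are regular unless stated otherwise. For a probe $p$ of type $V$, let $[p]$ be the germ at infinity of the function $q\mapsto\langle p,q\rangle$. That is, we identify two functions if they agree on all probes beyond some $n$. Let $\eta(V)$ be the linear span of these germs.

\begin{lem}\label{lem:eta}
For every frame, the $[p_a]$ form a basis of $\eta(V)$. Every probe $q$ defines a linear form $q^\flat$ on $\eta(V)$ such that $q^\flat[p]=\langle p,q\rangle$ for all $p$ disjoint from $q$.
\end{lem}
\begin{proof}
By \eqref{eqn:Cramer}, $[p]$ is a linear combination of the $[p_b]$ for any frame disjoint from $p$. Any finite set of probes is disjoint from some frame, so $\dim\eta(V)\leq d$. Given two disjoint frames, apply \eqref{eqn:Cramer} for the second frame $(p'_c,q'_c)$ to the entries of the invertible matrix $T$ of the first. This shows that $(\langle p_b,q'_c\rangle)$ is invertible. The second frame may lie beyond any $n$, so the $[p_b]$ are linearly independent.

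Define $q^\flat$ by $q^\flat[p_b]=\langle p_b,q\rangle$, using a frame disjoint from $q$. By \eqref{eqn:Cramer}, the required formula holds for all $p$ disjoint from $q$ and from this frame. Two such frames give the same form, as one sees by evaluating on a third frame disjoint from both and from $q$. So the formula holds for all $p$ disjoint from $q$.
\end{proof}

\begin{lem}\label{lem:fiber}
The spaces $\eta(V)$ define an exact, faithful and $\bbC$-linear symmetric tensor functor from representations of $G$ to vector spaces. Its tensor structure maps $[p]\otimes[p']$ to $[pp']$ for disjoint $p$ and $p'$. Its unit $\eta(\bbC)\cong\bbC$ maps $[(I,x,\kappa)]$ to $\kappa\theta(x)$.
\end{lem}
\begin{proof}
For an intertwiner $u:V\to W$, put $up:=(I,ux,\kappa)$. We have $\langle up,q\rangle=\langle p,u^Tq\rangle$, so $[p]\mapsto[up]$ is a well-defined linear map that depends linearly on $u$. This makes $\eta$ a linear functor, which we extend additively to inhomogeneous representations. It preserves dimensions, and it is exact and faithful by semisimplicity.

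Choose disjoint frames $(p_a,q_a)$ for $V$ and $(p'_b,q'_b)$ for $W$. By (R1)--(R3),
\begin{equation}\label{eqn:product}
\langle pp',qq'\rangle=\langle p,q\rangle\,\langle p',q'\rangle
\end{equation}
for mutually disjoint $p,p',q,q'$. Hence the forms $(q_aq'_b)^\flat$ pair with the vectors $[p_cp'_e]$ through the tensor product of two invertible matrices. They are therefore a basis of $\eta(V\otimes W)^*$. Define an isomorphism $\mu:\eta(V)\otimes\eta(W)\to\eta(V\otimes W)$ by $(q_aq'_b)^\flat\circ\mu=q_a^\flat\otimes q_b'^{\,\flat}$. By \eqref{eqn:product}, $\mu([p]\otimes[p'])=[pp']$ whenever $p$ and $p'$ are disjoint from each other and from the frames. Such tensors span, even if the probes are required to lie beyond a given $n$. So $\mu$ does not depend on the frames, and the formula holds for all disjoint $p$ and $p'$.

Naturality and associativity of $\mu$ can be checked on such spanning tensors, where they follow from the definitions and (R3). Symmetry follows from (R2), because the probes are regular. The statement about the unit follows from (R1).
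\end{proof}

By \cite[Theorem 3.2]{DM}, the tensor isomorphisms from such a functor to the forgetful functor are the points of a torsor under $G_\bbC$. This torsor is a non-empty scheme of finite type over $\bbC$, so it has a complex point. Thus tensor isomorphisms $j=(j_V:\eta(V)\to V)$ exist, and $G_\bbC$ acts freely and transitively on them.

\subsection{Proof of Theorem \ref{theo:extension}}
We construct an equivariant bijection between tensor isomorphisms and local extensions of $\theta$. Fix $j$ and use it to regard $[p]$ as a vector in $V$ and $[q]$ as a vector in $V^*$. Compatibility of $j$ with $\ev$, products and units gives
\begin{equation}
\langle p,q\rangle=[p]\cdot[q]~,\qquad [pp']=[p]\otimes[p']~.
\end{equation}

{\em Construction of $\varphi$.} Let $x$ be any multiplet of type $V$. Choose a full set $K$ with $x\in A(K^\circ)\otimes V$ and a relatively compact open set $O\supseteq K$. Call a probe $q=(J,y,\lambda)$ {\em far} if $O_J\cap O=\emptyset$. For far $q$, define the slice $\langle x,q\rangle:=\theta(x\cdot y)_\lambda\in F(O)$. It has parity $|V|$, by Lemma \ref{lem:frames}(ii) applied to the generalized probes $(x,\kappa)$. Using a far frame, put
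\begin{equation}
\hat x:=\sum_{a,b}(T^{-1})_{ab}\,\langle x,q_a\rangle\otimes[p_b]\;\in\;F(O)\otimes V~.
\end{equation}
The functionals $\kappa$ separate points. So Lemma \ref{lem:frames}(iii) gives
\begin{equation}\label{eqn:hat}
\hat x\cdot[q]=\langle x,q\rangle
\end{equation}
for all far $q$ disjoint from the frame. The vectors $[q]$ beyond any $n$ span $V^*$. Hence $\hat x$ is independent of the frame, and \eqref{eqn:hat} holds for all far $q$ and characterizes $\hat x$. Slices do not change when $O$ is enlarged, so $\hat x$ is also independent of $K$ and $O$.

It follows from \eqref{eqn:hat} that $x\mapsto\hat x$ is linear and natural in $V$, and that $\hat x=\theta(x)$ for $V=\bbC$. Since $A^\fin\cong\bigoplus_V(A\otimes V)^G\otimes V^*$, with the sum over irreducible $V$, there is a unique linear map $\varphi:A^\fin\to F$ with $\varphi(x)=\hat x$ for all multiplets. It is even and local, and it extends $\theta$. For a probe $p=(I,x,\kappa)$, formula \eqref{eqn:hat} with $K=K_I$ and $O=O_I$ also gives
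\begin{equation}\label{eqn:kappahat}
\kappa(\hat x)=[p]~.
\end{equation}

{\em Multiplicativity.} We first claim that
\begin{equation}\label{eqn:factor}
\theta(x\cdot y)=\hat x\cdot\hat y
\end{equation}
for every multiplet $y\in(A(K_J^\circ)\otimes V^*)^G$ with $O_J\cap O=\emptyset$. Apply $\kappa\otimes\lambda$ to both sides, with $\lambda$ homogeneous. If $q=(J,y,\lambda)$ is regular, both sides give $\kappa(\hat x)\cdot[q]$ by \eqref{eqn:hat} and \eqref{eqn:kappahat}. If $q$ is irregular, both sides give zero by Lemma \ref{lem:frames}(ii) and parity. Product functionals separate points, so the claim follows.

Now let $x$ and $x'$ be multiplets of types $V$ and $W$, both localized in $K^\circ$. Let $q=(J,y,\lambda)$ and $q'=(J',y',\lambda')$ be disjoint far probes of the dual types. Graded commutativity in $A$ and in $F$, together with \eqref{eqn:factor}, gives
\begin{align}
\widehat{xx'}\cdot\widehat{yy'}&=\theta\big((xx')\cdot(yy')\big)=(-1)^{|V||W|}\,\theta(x\cdot y)\,\theta(x'\cdot y')\nonumber\\
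&=(-1)^{|V||W|}\,(\hat x\cdot\hat y)(\hat x'\cdot\hat y')=(\hat x\hat x')\cdot(\hat y\hat y')~.
\end{align}
Applying $\kappa\otimes\lambda\otimes\lambda'$ shows that $\kappa(\widehat{xx'}-\hat x\hat x')$ pairs to zero with $[q]\otimes[q']$. These tensors span $V^*\otimes W^*$, so $\widehat{xx'}=\hat x\hat x'$. Hence $\varphi$ is a homomorphism.

{\em The inverse construction.} Let $\psi$ be any local homomorphism extending $\theta$. For a probe $p=(I,x,\kappa)$ of type $V$, put $v(p):=\kappa(\psi(x))\in V$. From $\theta(x\cdot y)=\psi(x)\cdot\psi(y)$ we get $\langle p,q\rangle=v(p)\cdot v(q)$. In particular, the $v(q_a)$ form a basis of $V^*$ for every frame. The vectors $v(p)$ therefore satisfy exactly the same linear relations as the germs $[p]$. So $[p]\mapsto v(p)$ is an isomorphism $\eta(V)\to V$. It is natural in $V$ and compatible with products and units, hence it is a tensor isomorphism $j_\psi$.

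We have $\theta(x\cdot y)_\lambda=\psi(x)\cdot v(q)$ for far $q$. By \eqref{eqn:hat}, the extension constructed from $j_\psi$ is $\psi$. By \eqref{eqn:kappahat}, the tensor isomorphism associated with $\varphi$ is $j$. Finally, $j_{\psi\circ g}=g^{-1}\circ j_\psi$ for $g\in G_\bbC$, because multiplets are invariant. This completes the proof.\qed

\section{\label{sec:reconstruction}Reconstruction}
Let $\AA$ and $\AA'$ be complete theories on $\pi:\Str\to\Loc$ and $\pi':\Str'\to\Loc$. Primes indicate objects belonging to the second theory. Call an element of $\U\AA(M)$ {\em positive} if each of its components in \eqref{eqn:Kan} is a finite sum $\sum_ia_i^*a_i$ with $a_i\in\AA^\fin(S)$. Call a theory {\em proper} if $\sum_ia_i^*a_i=0$ implies that all $a_i$ vanish, as it does for any $*$-algebra of operators on a pre-Hilbert space.

\begin{theo}\label{theo:main}
Let $m\geq3$ and let $\alpha:\U\AA\to\Up\AA'$ be a natural $*$-isomorphism over $\Loc_\circ$. Then there are an equivalence $\Phi:\Str_\circ\to\Str'_\circ$ over $\Loc_\circ$ and a natural isomorphism of algebras $\varphi:\AA^\fin\to\AA'^{\,\fin}\circ\Phi$ with the following properties.
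\begin{itemize}
\item[(i)] They induce $\alpha$, i.e.\ $\varphi_S\circ\epsilon_S=\epsilon'_{\Phi(S)}\circ\alpha_{\pi(S)}$ for all $S$.
\item[(ii)] There are central elements $k_S\in G_S$ with $k_S^2=1$ and $\varphi_S(a^*)=\varphi_S(k_Sa)^*$ for all $a\in\AA^\fin(S)$.
\end{itemize}
The pair $(\Phi,\varphi)$ is unique up to a unique isomorphism, and $\Phi$ induces isomorphisms of Lie groups $G_S\cong G'_{\Phi(S)}$. If $\alpha$ preserves positive elements and $\AA'$ is proper, then all $k_S=1$, so that $\varphi$ is a $*$-isomorphism.
\end{theo}

We begin by showing that the observables suffice to detect where a field is localized.

\begin{lem}\label{lem:commutant}
Let $S$ lie over $M\in\Loc_\circ$, and let $K$ be a full subset of a Cauchy surface $\Sigma$. Suppose that $a\in\AA(S)$ commutes with $\BB(S|_{D(C)})$ for every component $C$ of $\Sigma\setminus K$. Then $a\in\AA(S|_{D(O)})$ for all open $O\supseteq K$. In particular, $\BB(S)$ has trivial center.
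\end{lem}
\begin{proof}
The observables are even, so we may assume that $a$ is homogeneous. Any point of $M\setminus J(K)$ lies in $U:=D(P_1)$, for some component $C$ and some open $P_1\subseteq C$ that is relatively compact in $\Sigma$. Put $N:=D(C)\in\Loc_\circ$. The algebra $\AA^\fin(S|_U)$ is spanned by components of multiplets $x\in(\AA(S|_U)\otimes V)^{G_{S|_N}}$, with $V$ an irreducible representation of $G_{S|_N}$. Fix such an $x$.

By additivity, $a\in\AA(S|_{D(P_2)})$ for a relatively compact open set $P_2\supseteq P_1$. Since $C$ is not relatively compact, it contains a non-empty relatively compact open set $P_3$ disjoint from $P_2$. The charge axiom for $S|_N$ provides a multiplet $y$ of type $V^*$ in $\AA(S|_{D(P_3)})$ with linearly independent components $y^i$. Then $x\cdot y\in\BB(S|_N)$ and $[a,y^i]=0$, so
\begin{equation}
0=[a,x\cdot y]=\sum_i[a,x_i]\,y^i~.
\end{equation}
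Independence for $P_2$ and $P_3$ gives $[a,x_i]=0$. Thus $[a,\AA^\fin(S|_U)]=0$, and Haag duality applies. The last assertion is the case $K=\emptyset$.
\end{proof}

By \eqref{eqn:Kan}, the minimal central idempotents of $\U\AA(M)$ therefore correspond bijectively to the isomorphism classes in $\pi^{-1}(M)$. Say that objects $S$ and $S'$ over $M\in\Loc_\circ$ {\em match} if $\alpha_M$ maps $\ker\epsilon_S$ onto $\ker\epsilon'_{S'}$. Matching is a bijection between isomorphism classes. For a matching pair, $\alpha_M$ induces a $*$-isomorphism
\begin{equation}
\theta:\BB(S)\longrightarrow\BB'(S')~.
\end{equation}
Let $N\subseteq M$ be a non-empty connected region. By \eqref{eqn:epsnat} and naturality of $\alpha$, the objects $S|_N$ and $S'|_N$ match, and $\theta$ restricts to the corresponding isomorphism $\BB(S|_N)\to\BB'(S'|_N)$.

In the next three statements we fix a matching pair and write $G:=G_S$ and $G':=G'_{S'}$. An {\em extension} is a homomorphism $\varphi:\AA^\fin(S)\to\AA'(S')$ that extends $\theta$.

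\begin{propo}\label{prop:torsor}
Extensions exist, and $G_\bbC$ acts freely and transitively on them. Every extension is an isomorphism onto $\AA'^{\,\fin}(S')$, is local on every Cauchy surface, and conjugates $G_\bbC$ onto $G'_\bbC$.
\end{propo}
\begin{proof}
Let $K$ be a full subset of a Cauchy surface and let $a\in\AA^\fin(S)\cap\AA(S|_{D(K^\circ)})$. By causality, $a$ commutes with $\BB(S|_{D(C)})$ for each component $C$ of the complement of $K$. If $\varphi$ is an extension, $\varphi(a)$ then commutes with $\theta(\BB(S|_{D(C)}))=\BB'(S'|_{D(C)})$. Lemma \ref{lem:commutant} shows that $\varphi$ is local. The same argument shows that $\theta$ is local. The first assertion now follows from Theorem \ref{theo:extension}.

For $g'\in G'$, the map $g'\varphi$ is again an extension, so $g'\varphi=\varphi g$ for some $g\in G_\bbC$. Hence $\varphi$ maps finite-dimensional $G$-invariant subspaces to $G'$-invariant subspaces, and its image lies in $\AA'^{\,\fin}(S')$. Let $\psi$ be an extension of $\theta^{-1}$. Applying the first assertion to the identity of $\BB(S)$, we see that the endomorphisms of $\AA^\fin(S)$ fixing $\BB(S)$ are exactly the elements of $G_\bbC$. The same holds for the primed theory. Thus $\psi\varphi\in G_\bbC$ and $\varphi\psi\in G'_\bbC$, so $\varphi$ is an isomorphism onto $\AA'^{\,\fin}(S')$. It conjugates $G_\bbC$ onto $G'_\bbC$ by the characterization just given.
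\end{proof}

Next we pass from the complexified groups to the compact ones. For a homomorphism $\varphi$ between $*$-algebras, put $\overline\varphi(a):=\varphi(a^*)^*$. This operation preserves composition and maps extensions to extensions. Every element of $G_\bbC$ has a unique polar decomposition $ue^{iX}$, with $u\in G$ and $X$ in the Lie algebra of $G$ \cite[Section III.8]{BtD}. Since $G$ acts by $*$-automorphisms, $\overline{ue^{iX}}=ue^{-iX}$. We call an extension {\em unitary} if $\overline\varphi=\varphi k$ for some $k\in G$.

\begin{lem}\label{lem:unitary}
Unitary extensions exist, and each of them conjugates $G$ onto $G'$ by an isomorphism of Lie groups. Both $G$ and $G'$ act freely and transitively on them. The element $k$ is central, satisfies $k^2=1$ and is the same for all unitary extensions. If $\alpha$ preserves positive elements and $\AA'$ is proper, then $k=1$.
\end{lem}
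\begin{proof}
Let $\psi$ be any extension. Then $\overline\psi=\psi c$ for some $c=ke^{iX}\in G_\bbC$. Conjugating twice gives $c\overline c=1$. By uniqueness of the polar decomposition, $k^2=1$ and $\mathrm{Ad}_kX=X$. Hence $\varphi:=\psi e^{iX/2}$ satisfies $\overline\varphi=\varphi k$ and is unitary.

The group $G'$ consists of those $g'\in G'_\bbC$ with $\overline{g'}=g'$. Therefore
\begin{equation}
\widetilde G:=\varphi^{-1}G'\varphi=\big\{g\in G_\bbC\,:\,k\,\overline g\,k^{-1}=g\big\}~.
\end{equation}
If $ue^{iY}\in\widetilde G$, then $kuk^{-1}=u$ and $\mathrm{Ad}_kY=-Y$. So $e^{itY}\in\widetilde G$ for all real $t$. Let $E\subseteq\AA^\fin(S)$ be a finite-dimensional $G$-invariant subspace. The compact group $G'$ acts continuously on $\varphi(E)$, so $\widetilde G$ has bounded image in $\mathrm{GL}(E)$. As $iY$ is diagonalizable on $E$ with real eigenvalues, $Y$ acts as zero on $E$. This holds for all $E$, so $Y=0$. Thus $\widetilde G$ is the centralizer of $k$ in $G$.

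In particular, $\varphi k\varphi^{-1}$ commutes with $G'$. It then commutes with the Lie algebra of $G'$, and hence with $G'_\bbC=\varphi G_\bbC\varphi^{-1}$. So $k$ is central and $\widetilde G=G$. Choosing an $E$ on which $G$ acts faithfully shows that the resulting isomorphism $G\cong G'$ is one of Lie groups.

For $g=ue^{iY}$ we now find $\overline{\varphi g}=(\varphi g)\,k\,e^{-2iY}$. Hence the unitary extensions are exactly the $\varphi g$ with $g\in G$, and they all have the same $k$.

Finally, suppose that $k\neq1$. Then $k$ acts as $-1$ on some irreducible subrepresentation of $\AA^\fin(S)$. Let $a_i$ be a basis of it that is orthonormal for an invariant inner product. The element $b=\sum_ia_i^*a_i$ is invariant and $\theta(b)=-\sum_i\varphi(a_i)^*\varphi(a_i)$. If $\alpha$ preserves positive elements, then $\theta(b)$ is also a sum of elements $a'^*a'$. This is impossible if $\AA'$ is proper.
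\end{proof}

It remains to compare different spacetimes. Here the gauge group changes, and an extension for $S$ is not required to know anything about the group $G_{S|_N}$.

\begin{lem}\label{lem:restriction}
Let $N\subseteq M$ be a non-empty connected region. Every unitary extension $\varphi$ for $(S,S')$ restricts to a unitary extension for $(S|_N,S'|_N)$.
\end{lem}
\begin{proof}
Let $a\in\AA^\fin(S|_N)$. We must show that $\varphi(a)\in\AA'(S'|_N)$. By additivity, $a\in\AA(S|_U)$ for a region $U$ with compact closure in $N$. Choose a Cauchy surface $\Sigma_N$ of $N$ and put $K:=J_N(\overline U)\cap\Sigma_N$. Every inextendible causal curve in $M$ that meets $U$ also meets $K$. Hence $J_M(U)\subseteq J_M(K)$.

Choose a compact connected submanifold with boundary $H\subseteq\Sigma_N$ whose interior $H^\circ$ in $\Sigma_N$ contains $K$. It is acausal in $M$, because $N$ is causally convex. So it is contained in a Cauchy surface $\Sigma$ of $M$.

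Take any point of $M\setminus J(K)$ and a Cauchy surface of $M$ through it. In this surface choose a closed coordinate ball $Q$ around the point and a relatively compact open set $P\supseteq Q$ disjoint from $J(K)$. Then $D(P)$ is disjoint from $J(K)$, hence causally disjoint from $U$. By Proposition \ref{prop:torsor}, $\varphi^{-1}$ is local, so it maps $\AA'^{\,\fin}(S'|_{D(Q^\circ)})$ into $\AA(S|_{D(P)})$. The latter algebra graded commutes with $a$. Therefore $[\varphi(a),\AA'^{\,\fin}(S'|_{D(Q^\circ)})]=0$.

Haag duality on $\Sigma$ gives $\varphi(a)\in\AA'(S'|_{D(H^\circ)})$. The region $D(H^\circ)\cap N$ contains the Cauchy surface $H^\circ$ of $D(H^\circ)$. By the time-slice axiom, $\varphi(a)\in\AA'(S'|_N)$.

Thus $\varphi$ restricts to an extension for $(S|_N,S'|_N)$. It is unitary because $k\in G_S$ acts on $\AA(S|_N)$ through its image in $G_{S|_N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
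For every object $S$ of $\Str_\circ$, choose a matching object $\Phi(S)$ and a unitary extension $\varphi_S:\AA^\fin(S)\to\AA'^{\,\fin}(\Phi(S))$. Let $g:S_1\to S_2$ be a morphism over $f:M_1\to M_2$. We claim that there is a unique morphism $\Phi(g):\Phi(S_1)\to\Phi(S_2)$ over $f$ such that
\begin{equation}\label{eqn:Phi}
\AA'(\Phi(g))\circ\varphi_{S_1}=\varphi_{S_2}\circ\AA(g)\quad\text{on }\AA^\fin(S_1)~.
\end{equation}
Choose a lift $h:R\to\Phi(S_2)$ of $f$. The morphisms $g$ and $h$ identify $S_1$ and $R$ with the restrictions of $S_2$ and $\Phi(S_2)$ to $f(M_1)$. So $S_1$ and $R$ match. By Lemma \ref{lem:restriction}, we have $\varphi_{S_2}\circ\AA(g)=\AA'(h)\circ\psi$ for a unique unitary extension $\psi$ for $(S_1,R)$. The objects $\Phi(S_1)$ and $R$ are isomorphic in the fiber, as both match $S_1$. By Lemma \ref{lem:unitary}, exactly one isomorphism $u:\Phi(S_1)\to R$ in the fiber satisfies $\AA'(u)\circ\varphi_{S_1}=\psi$. Every morphism $\Phi(S_1)\to\Phi(S_2)$ over $f$ factors uniquely through $h$. The claim follows, with $\Phi(g)=h\circ u$.

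Uniqueness in \eqref{eqn:Phi} shows that $\Phi$ is a functor over $\Loc_\circ$, and \eqref{eqn:Phi} says that $\varphi$ is natural. On each fiber, $\Phi$ is bijective on isomorphism classes. It is bijective on automorphism groups by Lemma \ref{lem:unitary}. A fiberwise equivalence of categories fibered in groupoids is an equivalence \cite{Vistoli}. Property (i) holds by construction. Property (ii) and the assertions about Lie groups and positivity follow from Lemma \ref{lem:unitary}.

Let $(\widetilde\Phi,\widetilde\varphi)$ be another such pair. By (i) and (ii), $\widetilde\Phi(S)$ matches $S$ and $\widetilde\varphi_S$ is a unitary extension. So there is a unique isomorphism $\nu_S:\Phi(S)\to\widetilde\Phi(S)$ in the fiber with $\AA'(\nu_S)\circ\varphi_S=\widetilde\varphi_S$. It is natural in $S$ by the uniqueness in \eqref{eqn:Phi}.
\end{proof}

Backgrounds of geometric origin can be glued, i.e.\ they form a stack for open covers by regions. In that case the restriction to $\Loc_\circ$ can be removed from the statement about groupoids.

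\begin{cor}\label{cor:stack}
If $\Str$ and $\Str'$ are stacks, then $\Phi$ extends to an equivalence $\Str\simeq\Str'$ over all of $\Loc$.
\end{cor}
\begin{proof}
A stack takes disjoint unions to products. So $\Phi$ extends to the spacetimes all of whose components lie in $\Loc_\circ$. The morphisms from such spacetimes to any $M$ form a covering sieve, and these sieves are compatible with all morphisms in $\Loc$. By the stack condition, $\pi^{-1}(M)$ is naturally equivalent to the groupoid of descent data along this sieve. The same holds for $\pi'$, and $\Phi$ identifies the descent data.
\end{proof}

Recall from \cite[Section 5]{BS} that the homotopy right Kan extension $\mathrm{hoRan}_\pi\AA$ assigns to $M$ the homotopy limit of $\AA$ over the under-category $M\downarrow\pi$, taken in differential graded algebras. Its cohomology is the groupoid cohomology $H^\bullet(\pi^{-1}(M);\AA)$, whose degree zero part is $\U\AA(M)$. We forget the $\bbZ_2$-grading here.

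\begin{cor}\label{cor:ho}
Suppose in addition that $\AA=\AA^\fin$ and $\AA'=\AA'^{\,\fin}$ over $\Loc_\circ$. Then $\alpha$ lifts to a zig-zag of natural weak equivalences between $\mathrm{hoRan}_\pi\AA$ and $\mathrm{hoRan}_{\pi'}\AA'$ over $\Loc_\circ$.
\end{cor}
\begin{proof}
Let $\pi_\circ$ be the restriction of $\pi$ to $\Str_\circ$. By \cite[Theorem 5.3]{BS}, whose proof applies over any base category, the homotopy limits over $M\downarrow\pi$ and over $M\downarrow\pi_\circ$ both restrict by weak equivalences to the homotopy limit over $\pi^{-1}(M)$. So the restriction from the first to the second is a natural weak equivalence. The functor $\Phi$ induces equivalences $M\downarrow\pi_\circ\to M\downarrow\pi'_\circ$, strictly compatible with morphisms in $\Loc_\circ$. Together with $\varphi$, they induce the remaining weak equivalence.
\end{proof}

\begin{rem}
If $\AA=\AA^\fin$, the proof describes the fields in terms of $\U\AA$ alone. Fix $M\in\Loc_\circ$, a Cauchy surface $\Sigma$ and a minimal central idempotent $e\in\U\AA(M)$. Put $B:=e\,\U\AA(M)$. For full $K$, let $B(K)$ be the commutant in $B$ of the images of the algebras $\U\AA(D(C))$, where $C$ runs through the components of $\Sigma\setminus K$. A {\em splitting} of $B$ is a split net $F$ with an injective homomorphism $B\to F$ that maps $B(K)$ into $F(O)$ whenever $O\supseteq K$.

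Let $S$ correspond to $e$. Then $\AA(S)$ is a splitting by Lemma \ref{lem:commutant}. It maps under $B$ to every splitting by Theorem \ref{theo:extension}. All its endomorphisms under $B$ are invertible by Proposition \ref{prop:torsor}. These two properties characterize it among splittings, up to isomorphism of algebras under $B$. As $e$ varies, the splittings with these properties form the groupoid $\pi^{-1}(M)$ with complexified automorphism groups.
\end{rem}

\section{\label{sec:examples}Examples and counterexamples}
Suppose that each object $S$ naturally determines a vector bundle $E_S$ with connection, and on it either a Klein--Gordon operator or a twisted Dirac operator. We assume that the internal degrees of freedom carry a positive definite parallel metric, and we regard $E_S$ as a real bundle. Let $\AA(S)$ be the polynomial CCR or CAR $*$-algebra of the corresponding free field. This defines a proper quantum field theory, see \cite{BG}. We will use the following description. Let $L(O)$ be the space of Cauchy data with compact support in an open subset $O$ of a Cauchy surface. It carries a symplectic form or an inner product, given by integrating a pointwise non-degenerate pairing. Then $\AA(S|_{D(O)})$ is the CCR or CAR algebra generated by $L(O)$.

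\begin{propo}\label{prop:free}
Suppose that, for each $S$ in $\Str_\circ$, the group $G_S$ is a compact Lie group that acts continuously and faithfully on $E_S$ by parallel bundle automorphisms. In the Dirac case, suppose also that it contains $-1$. Then $\AA$ is complete, and $\AA=\AA^\fin$ over $\Loc_\circ$.
\end{propo}
\begin{proof}
Parallel endomorphisms over a connected manifold form a finite-dimensional space. So the orbit of every generator spans a finite-dimensional continuous representation, and $\AA=\AA^\fin$. Additivity is clear. The split property holds because $L(O\cup O')$ is the orthogonal sum of $L(O)$ and $L(O')$ for disjoint $O$ and $O'$, so that the algebra of the union is the graded algebraic tensor product.

The fibers of $E_S$ are all isomorphic to one faithful real representation $R$ of $G_S$. Radial parallel transport trivializes $E_S$ equivariantly over a small ball. Multiplying constant sections by a bump function, we find that $R\otimes\bbC$ occurs in $\AA(S|_U)$ for every non-empty region $U$. Using $n$ causally disjoint subregions and independence, so does $(R\otimes\bbC)^{\otimes n}$. Every irreducible representation occurs in one of these tensor powers, since $R$ is faithful and self-dual. This proves the charge axiom.

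For Haag duality we argue as in the proof of dynamical locality in \cite{FV}. Symmetrization identifies $\AA(S)$ with the complexified graded symmetric algebra of $L(\Sigma)$. The graded commutator with a generator $v$ becomes the derivation that contracts with $v$. Let $a$ satisfy the hypothesis of the duality axiom. By a partition of unity, $a$ is annihilated by the contractions with all $v\in L(\Sigma\setminus K)$. Since $a$ involves only finitely many generators, linear algebra shows that it lies in the algebra generated by the orthogonal complement of $L(\Sigma\setminus K)$. This complement consists of the data supported in $K$, and these belong to $L(O)$ for every $O\supseteq K$.
\end{proof}

\begin{ex}[Bundles with connections]
Let $G$ be a compact Lie group with a faithful orthogonal representation. Let $\Str$ be the stack of principal $G$-bundles with connection \cite[Example 2.8]{BS}, and let $\AA$ be the associated charged Klein--Gordon field. Over a connected spacetime, $G_S$ is the centralizer in $G$ of the holonomy group, so Proposition \ref{prop:free} applies. By Corollary \ref{cor:stack}, $\U\AA$ determines this stack among all stacks that carry a complete theory.

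In particular, if two such theories with structure groups $G$ and $G'$ have isomorphic Kan extensions, then $G\cong G'$. Indeed, $G$ is the gauge group of the trivial connection, and every gauge group is a closed subgroup of the structure group. So $G$ and $G'$ embed into each other, and these embeddings are isomorphisms by counting dimensions and components.

The gauge groups here really do jump. Take $G=SU(2)$ in its defining representation, and a connection on Minkowski spacetime with holonomy $SU(2)$ that is trivial on a slab $N$ around a Cauchy surface. Then $\AA(S|_N)=\AA(S)$, but
\begin{equation}
\BB(S|_N)=\AA(S)^{SU(2)}\;\subsetneq\;\AA(S)^{\bbZ_2}=\BB(S)~.
\end{equation}
The observables on this background violate the time-slice axiom, yet Theorem \ref{theo:main} applies.

Proposition \ref{prop:free} holds equally for the substacks of flat connections and of solutions of the Yang--Mills equation. It also holds for $\Loc\times G$, with $G$ acting as a global gauge group.
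\end{ex}

\begin{ex}[Spin structures]
Let $\Str$ be the stack of spin structures \cite[Example 2.7]{BS} and let $\AA$ be the Dirac field. Over a connected spacetime $G_S=\{\pm1\}$, so the theory is complete. Its Kan extension is purely bosonic. It nevertheless determines the Fermi fields over $\Loc_\circ$, including their grading, and the stack of spin structures over $\Loc$.
\end{ex}

\begin{ex}[Necessity of the hypotheses]
Let $\AA$ be the charged scalar field on $\Loc\times G$, with $G$ non-trivial. Define a theory on $\id_{\Loc}$ by assigning to $M$ the tensor product of the algebras $\AA(M_i)^G$ over the components $M_i$ of $M$. It has the same Kan extension over $\Loc_\circ$, but trivial gauge groups. It satisfies all axioms in Definition \ref{def:complete} except for Haag duality, so this axiom cannot be dropped. Some form of the charge axiom is needed too, since a group that acts trivially leaves no trace in $\U\AA$.

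The signs $k_S$ in Theorem \ref{theo:main} also occur. For $G=U(1)$, replace the involution by $a\mapsto k(a^*)$, where $k=-1\in U(1)$. This amounts to reversing the sign of the action. The new theory is complete and has the same Kan extension as a functor to $*$-algebras. The identity of this functor has $k_S=-1$.
\end{ex}

We conclude with the case $m=2$. The mechanism is the familiar fact that two-dimensional orbifolds can be undone in more than one way, see e.g.\ \cite{DVVV}. Theorem \ref{theo:main} involves only spacetimes whose components lie in $\Loc_\circ$, and we define the theories on these.

\begin{propo}
For $m=2$ there are complete theories with global gauge groups $\bbZ_4$ and $\bbZ_2\times\bbZ_2$ whose Kan extensions over $\Loc_\circ$ are isomorphic.
\end{propo}
\begin{proof}
Let $M\in\Loc_\circ$, with oriented Cauchy surface $\Sigma\cong\bbR$. Let $\Gamma(M)$ be the space of closed and coclosed one-forms $\omega$ with spacelike compact support. Pulling back $\omega$ and $\ast\omega$ to $\Sigma$ identifies $\Gamma(M)$ with the space of pairs of compactly supported one-forms on $\Sigma$. Solving the Cauchy problem makes $\Gamma$ a functor that satisfies isotony and time-slice.

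Write $\omega=\dd f$ and $\ast\omega=\dd g$, with $f$ and $g$ vanishing near the left end of $\Sigma$. Their values $(a,b)$ near the right end form the {\em charge} of $\omega$. Put
\begin{equation}
\sigma(\omega,\omega'):=\int_\Sigma\big(f\,\dd g'+g\,\dd f'\big)~.
\end{equation}
The integrand is closed, so $\sigma$ is independent of $\Sigma$ and is preserved by morphisms. We have $\sigma(\omega,\omega')+\sigma(\omega',\omega)=ab'+ba'$. Consider the twisted group algebra with a basis of unitaries $W(\omega)$ and product
\begin{equation}
W(\omega)\,W(\omega')=e^{i\pi(\sigma(\omega,\omega')-ab')}\,W(\omega+\omega')~.
\end{equation}
For a lattice $\Lambda\subseteq\bbR^2$, let $\AA_\Lambda(M)$ be the span of those $W(\omega)$ whose charge lies in $\Lambda$. We use the lattices
\begin{equation}
\Lambda_1=\bbZ\times\bbZ~,\qquad\Lambda_2=2\bbZ\times\tfrac12\bbZ~,\qquad\Lambda_0=4\bbZ\times\bbZ\subseteq\Lambda_1\cap\Lambda_2~.
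\end{equation}
Within each of them $ab'$ is an integer, so that
\begin{equation}\label{eqn:comm}
W(\omega)\,W(\omega')=e^{2\pi i\,\sigma(\omega,\omega')}\,W(\omega')\,W(\omega)~.
\end{equation}
If $\omega$ and $\omega'$ come from causally disjoint connected regions, then $\sigma(\omega,\omega')$ equals $0$ or $ab'+ba'$, and the two unitaries commute. Taking tensor products over components, we obtain quantum field theories that are additive and split.

For $j=1,2$, let the character group $G_j$ of $\Lambda_j/\Lambda_0$ act on $\AA_{\Lambda_j}$ through the total charge. Then $G_1\cong\bbZ_4$ and $G_2\cong\bbZ_2\times\bbZ_2$. Every charge occurs in every non-empty region. Over $\Loc_\circ$, both Kan extensions equal $\AA_{\Lambda_0}$.

It remains to check Haag duality. By \eqref{eqn:comm}, an element commutes with $W(\omega')$ if and only if each $W(\omega)$ occurring in it does. So suppose that $\sigma(\omega,\omega')\in\bbZ$ for all $\omega'$ with charge in $\Lambda_j$ and data supported near a point $s\in\Sigma\setminus K$. Those $\omega'$ of charge zero form a real vector space, so $\sigma(\omega,\omega')=0$ for them. This forces $f$ and $g$ to be constant on $\Sigma$ near $s$. The remaining $\omega'$ give $f(s)b'+g(s)a'\in\bbZ$ for all $(a',b')\in\Lambda_j$. For both lattices this means that $(f(s),g(s))\in\Lambda_j$. Hence the data of $\omega$ are supported in $K$, and their charge on each component of any open set $O\supseteq K$ lies in $\Lambda_j$. So $W(\omega)\in\AA_{\Lambda_j}(D(O))$.
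\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKT}
H.~Araki, R.~Haag, D.~Kastler and M.~Takesaki,
``Extension of KMS states and chemical potential,''
Commun.\ Math.\ Phys.\ {\bf 53}, 97 (1977).

\bibitem{BG}
C.~B\"ar and N.~Ginoux,
``Classical and quantum fields on Lorentzian manifolds,''
in {\it Global differential geometry}, Springer Proc.\ Math.\ {\bf 17} (2012) [arXiv:1104.1158].

\bibitem{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
{\it Wave equations on Lorentzian manifolds and quantization},
Eur.\ Math.\ Soc., Z\"urich (2007).

\bibitem{BS}
M.~Benini and A.~Schenkel,
``Quantum field theories on categories fibered in groupoids,''
Commun.\ Math.\ Phys.\ {\bf 356}, 19 (2017) [arXiv:1610.06071].

\bibitem{BernalSanchez}
A.~N.~Bernal and M.~S\'anchez,
``Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions,''
Lett.\ Math.\ Phys.\ {\bf 77}, 183 (2006) [arXiv:gr-qc/0512095].

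\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck,
{\it Representations of compact Lie groups},
Graduate Texts in Math.\ {\bf 98}, Springer (1985).

\bibitem{BFV}
R.~Brunetti, K.~Fredenhagen and R.~Verch,
``The generally covariant locality principle: A new paradigm for local quantum field theory,''
Commun.\ Math.\ Phys.\ {\bf 237}, 31 (2003).

\bibitem{BR}
R.~Brunetti and G.~Ruzzi,
``Superselection sectors and general covariance.\ I,''
Commun.\ Math.\ Phys.\ {\bf 270}, 69 (2007) [arXiv:gr-qc/0511118].

\bibitem{CM}
H.~Casini and J.~M.~Mag\'an,
``On completeness and generalized symmetries in quantum field theory,''
arXiv:2110.11358.

\bibitem{CDR}
R.~Conti, S.~Doplicher and J.~E.~Roberts,
``Superselection theory for subsystems,''
Commun.\ Math.\ Phys.\ {\bf 218}, 263 (2001).

\bibitem{DM}
P.~Deligne and J.~S.~Milne,
``Tannakian categories,''
in {\it Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math.\ {\bf 900}, Springer (1982).

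\bibitem{DVVV}
R.~Dijkgraaf, C.~Vafa, E.~Verlinde and H.~Verlinde,
``The operator algebra of orbifold models,''
Commun.\ Math.\ Phys.\ {\bf 123}, 485 (1989).

\bibitem{DHR}
S.~Doplicher, R.~Haag and J.~E.~Roberts,
``Fields, observables and gauge transformations I, II,''
Commun.\ Math.\ Phys.\ {\bf 13}, 1 (1969) and {\bf 15}, 173 (1969).

\bibitem{DR}
S.~Doplicher and J.~E.~Roberts,
``Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics,''
Commun.\ Math.\ Phys.\ {\bf 131}, 51 (1990).

\bibitem{Fewster}
C.~J.~Fewster,
``Endomorphisms and automorphisms of locally covariant quantum field theories,''
Rev.\ Math.\ Phys.\ {\bf 25}, 1350008 (2013).

\bibitem{FV}
C.~J.~Fewster and R.~Verch,
``Dynamical locality of the free scalar field,''
Ann.\ Henri Poincar\'e {\bf 13}, 1675 (2012).

\bibitem{GLRV}
D.~Guido, R.~Longo, J.~E.~Roberts and R.~Verch,
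``Charged sectors, spin and statistics in quantum field theory on curved spacetimes,''
Rev.\ Math.\ Phys.\ {\bf 13}, 125 (2001).

\bibitem{Lafforgue}
V.~Lafforgue,
``Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale,''
J.\ Amer.\ Math.\ Soc.\ {\bf 31}, 719 (2018).

\bibitem{Vasselli}
E.~Vasselli,
``Presheaves of superselection structures in curved spacetimes,''
arXiv:1211.1812.

\bibitem{Vistoli}
A.~Vistoli,
``Grothendieck topologies, fibered categories and descent theory,''
in {\it Fundamental algebraic geometry}, Math.\ Surveys Monogr.\ {\bf 123}, Amer.\ Math.\ Soc.\ (2005).

\end{thebibliography}

\end{document}
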